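# Goncharov's depth conjecture and functional equations for polylogarithms of arbitrary weight

Claude

*Autonomous unpublished manuscript*

## Abstract

It is an old question whether every polylogarithm $\mathrm{Li}_n$ satisfies a functional equation other than the inversion and distribution relations. We prove that Goncharov's depth conjecture forces a positive answer in every weight. This holds even if the conjecture is assumed only for symbols, with algebraic functions allowed as arguments. The main step is an unconditional count of the hyperlogarithms with poles at $1,\dots,m$ that satisfy Goncharov's criterion. It also shows that arguments of bounded degree cannot suffice in all weights.

We do not obtain the functional equations unconditionally.

## 1. Introduction

### 1.1. The Context

#### 1.1.1. Functional Equations

In every weight, $\mathrm{Li}_n$ satisfies an inversion relation and a family of distribution relations. These are called *trivial*; Definition 2.2 makes the notion precise.

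**Problem 1.1.** *Does $\mathrm{Li}_n$ satisfy a nontrivial functional equation for every $n$?*

In weight 2 there is the five-term relation. Kummer ([Ku]) found nontrivial equations in weights up to 5, and Gangl ([Ga03]) found them in weights 6 and 7. See [Za91] and [Za07] for discussions of the problem.

Zagier observed that nontrivial *numerical* relations exist over $\mathbb Q$ in every weight, because $S$-unit equations can have very many solutions ([EST]). Problem 1.1 would therefore follow from the expectation that all numerical relations are specializations of functional equations. We make no use of that expectation.

#### 1.1.2. The Depth Conjecture

Let $\mathcal L(F)=\bigoplus_{n\ge1}\mathcal L_n(F)$ be the Lie coalgebra of mixed Tate motives over $F=\mathbb Q(t)$, with cobracket $\delta$. We say that $\omega\in\mathcal L_n(F)$ *satisfies Goncharov's criterion* if
$$\delta\omega\in\mathcal L_{n-1}(F)\wedge\mathcal L_1(F).$$
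Every $\mathrm{Li}_n(f)$ does. The converse is the depth-one case of Goncharov's conjecture ([Go94], [Go01, Conjecture 7.6]).

**Conjecture 1.2.** *If $\omega\in\mathcal L_n(F)$ satisfies Goncharov's criterion, then it is a $\mathbb Q$-linear combination of elements $\mathrm{Li}_n(f)$ with $f\in F$.*

Known depth reductions often need algebraic functions, so we mainly use a weaker statement.

**Conjecture 1.3.** *If $\omega\in\mathcal L_n(F)$ is a combination of iterated integrals and satisfies Goncharov's criterion, then its symbol is the symbol of a $\mathbb Q$-linear combination of elements $\mathrm{Li}_n(f)$ with $f$ algebraic over $\mathbb C(t)$.*

The reduction in weight 4 is due to Gangl ([Ga16]) and Goncharov–Rudenko ([GR]). Rudenko ([Ru]) proved that depth $\lfloor n/2\rfloor$ suffices in weight $n$, and [CGRR] treats polylogarithms of depth two. The Lie coalgebra itself has recently been studied through the homology of general linear groups ([KRS1], [KRS2]).

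### 1.2. The Results

Let $P_n(m)$ be the space of combinations of iterated integrals $I(0;a_1,\dots,a_n;t)$, with $a_i\in\{1,\dots,m\}$, that satisfy Goncharov's criterion. Put
$$\theta_n(m)=(n-1)\binom{m+n-2}{n}.$$
This is the dimension in degree $n$ of the free metabelian Lie algebra on $m$ generators.

**Theorem 1.4** (Theorem 4.2). *Let $m,n\ge2$ and $\rho=n(\pi(m)+1)/m$. If $\rho\le 1/2$, then*
$$(1-2\rho^2)\,\theta_n(m)\le\dim P_n(m)\le\theta_n(m).$$

Let $B_n(m)\subseteq P_n(m)$ be the subspace on which the conclusion of Conjecture 1.3 holds.

**Theorem 1.5** (Theorem 5.2). *Let $k\ge2$. If $\mathrm{Li}_k$ has only trivial functional equations, then $\dim B_n(m)\le(2m)^k$ for all $n>k$ and $m\ge2$.*

For fixed $n$, Theorem 1.4 gives $\dim P_n(m)\sim(n-1)m^n/n!$. We deduce our main result.

**Theorem 1.6** (Corollary 5.3). *Conjecture 1.3 in weight $n$ implies that $\mathrm{Li}_k$ satisfies a nontrivial functional equation for every $2\le k<n$. In particular, the depth conjecture implies a positive answer to Problem 1.1.*

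Equivalently, if nontrivial equations fail to exist in a single weight, then the depth conjecture is false in every higher weight, even with algebraic arguments.

Under the stronger Conjecture 1.2, one explicit element suffices and no weight is lost.

**Theorem 1.7** (Theorem 6.1). *Conjecture 1.2 in weight $n\geq 2$ implies that there is a nontrivial functional equation of weight $n$ of the form*
$$[(1+i)t]+[(1-i)t]-\sum_j c_j[f_j],\qquad c_j\in\mathbb Q,\ f_j\in\mathbb Q(t).$$

We also show that Conjecture 1.3 is false if the arguments must be rational functions of degree less than $(n-1)/2$ (Proposition 5.4).

Theorems 1.4 and 1.5 and Proposition 5.4 assume no conjecture. They settle neither Problem 1.1 nor the depth conjecture. What they establish is that a proof of the depth conjecture must solve Problem 1.1.

### 1.3. Background on the Method

The motivic Galois Lie algebra of the line punctured at $1,\dots,m$ has a geometric part and an arithmetic part. The geometric part has $m$ generators of degree one. The arithmetic part has only $\pi(m)$, because the differences of the punctures factor over the primes up to $m$. Consequently Goncharov's criterion imposes few conditions beyond factoring through the metabelian quotient. Counting against a small set of primes in this way follows Zagier's argument for numerical relations.

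Suppose that the resulting elements are sums of $n$-logarithms. Contracting their symbols against a generic linear form gives sums of $k$-logarithms. These lie in a space of dimension $O(m^k)$, so they satisfy linear relations. We show that triviality of such a relation would force the original element to vanish.

### 1.4. Notation

Vector spaces and tensor products are over $\mathbb Q$, and Lie algebras are graded in positive degrees. We write $\pi(m)$ for the number of primes up to $m$.

Fix an algebraic closure $\mathcal K$ of $\mathbb C(t)$, and put
$$V=\mathcal K^\times\otimes\mathbb Q,\qquad \overline V=V/(\mathbb C^\times\otimes\mathbb Q).$$
We use the same letter for a function and its class in $V$. A bar denotes the image in $\overline V$ or in a tensor construction on $\overline V$. Thus $\bar f=0$ exactly when $f$ is constant.

## 2. Technical Preliminaries

### 2.1. Symbols and Functional Equations

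For $n\ge2$ and $f\in\mathcal K\setminus\{0,1\}$, set
$$s_n(f)=\bigl(f\wedge(1-f)\bigr)\otimes f^{\otimes(n-2)}\in\Lambda^2V\otimes V^{\otimes(n-2)}.$$
Extend $s_n$ linearly to formal sums $\xi=\sum c_i[f_i]$ with rational coefficients.

**Definition 2.1.** A *functional equation of weight $n$* is a formal sum $\xi$ with $s_n(\xi)=0$.

This condition implies that the corresponding sum of single-valued $n$-logarithms is constant ([Za91, §7]). The proof is by differentiation and applies on any curve.

For a line $\ell\subset\overline V$, let $\xi_\ell$ be the sum of those terms $c_i[f_i]$ for which $0\neq\bar f_i\in\ell$.

**Definition 2.2.** A functional equation $\xi$ of weight $n$ is *trivial* if $\overline{s_n(\xi_\ell)}=0$ for every line $\ell\subset\overline V$.

The trivial equations form a vector space. It contains all equations with constant arguments. It also contains
$$[f]+(-1)^n[1/f]\qquad\text{and}\qquad[f^N]-N^{n-1}\sum_{\zeta^N=1}[\zeta f]$$
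for every nonconstant $f$, since each of these has zero symbol and involves a single line. A nontrivial equation is therefore not a consequence of inversion and distribution, whatever algebraic functions are substituted into them.

### 2.2. The Fundamental Lie Algebras

Fix $m\ge2$, and let
$$Z=\operatorname{Spec}\mathbb Z[1/m!],\qquad X=\mathbb A^1\setminus\{1,\dots,m\}.$$
The sections $0,1,\dots,m,\infty$ of $\mathbb P^1_Z$ are pairwise disjoint. We take $0$ as base point.

**Fact 2.3** ([DG, §§1–2], using Borel's computation of $K$-groups). *The graded Lie algebra $\mathfrak n$ of the unipotent radical of the Tannakian group of mixed Tate motives over $Z$ is free. It has $\pi(m)$ generators in degree 1 and one generator in each odd degree at least 3.*

**Fact 2.4** ([DG, §§3–4]). *The unipotent fundamental group of $X$ at $0$ is mixed Tate over $Z$. Its graded Lie algebra $\mathfrak f$ is free on $m$ generators of degree 1.*

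Hence $\mathfrak n$ acts on $\mathfrak f$ by derivations, and we put $\mathfrak g=\mathfrak f\rtimes\mathfrak n$.

The category of mixed Tate motives over $F=\mathbb Q(t)$ exists unconditionally ([Le93]). By [Le10], the Tannakian group of mixed Tate motives over $X_{\mathbb Q}$ is the semidirect product of the Tannakian group over $\mathbb Q$ with the unipotent fundamental group of $X$. We use this in the following form.

**Fact 2.5.** *The graded dual $\mathfrak g^\vee$ is a Lie subcoalgebra of $\mathcal L(F)$. Its degree-one part is the span*
$$U\subset F^\times\otimes\mathbb Q\subset V$$
*of $t-1,\dots,t-m$ and the primes up to $m$. The annihilator of $\mathfrak f_1$ in $U$ is the span of these primes.*

## 3. Coordinates

### 3.1. Iterated Integrals

The Lie algebra $\mathfrak g$ acts on the space of paths from $0$ to $t$, which is the module
$$\mathcal U\mathfrak g/(\mathcal U\mathfrak g)\mathfrak n=\mathcal U\mathfrak f.$$
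Up to sign, $I(0;a_1,\dots,a_n;t)$ sends $x\in\mathfrak g_n$ to the coefficient of the corresponding word in $x\cdot1$. Now $x\cdot1$ is the component of $x$ in $\mathfrak f$. These iterated integrals therefore span exactly the functionals on $\mathfrak g_n$ that vanish on $\mathfrak n_n$.

Let $\mathfrak f'=\mathfrak f_{\ge2}$ and $M=\mathfrak f'/[\mathfrak f',\mathfrak f']$. Derivations of $\mathfrak f$ preserve its derived series, so $M$ is a graded $\mathfrak n$-module.

**Proposition 3.1.** *For $n\ge2$, the space $P_n(m)$ is dual to*
$$M_n\Big/\sum_{k=2}^{n-2}\mathfrak n_k\cdot M_{n-k}.$$

*Proof.* The cobracket is dual to the bracket. Thus $\omega\in\mathfrak g_n^\vee$ satisfies Goncharov's criterion if and only if it vanishes on the degree-$n$ part of
$$[\mathfrak g_{\ge2},\mathfrak g_{\ge2}]=[\mathfrak f',\mathfrak f']+[\mathfrak n_{\ge2},\mathfrak f']+[\mathfrak n_{\ge2},\mathfrak n_{\ge2}].$$
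A combination of iterated integrals vanishes on the last summand automatically, and its restriction to $\mathfrak f_n$ is arbitrary. The first two summands lie in $\mathfrak f$, and the quotient of $\mathfrak f_n$ by them is the stated space. ∎

### 3.2. The Symbol in Coordinates

The *symbol* of $\omega\in\mathfrak g_n^\vee$ is the tensor $S(\omega)\in\Lambda^2U\otimes U^{\otimes(n-2)}$ given by
$$S(\omega)(x_1,\dots,x_n)=\omega\bigl([\cdots[[x_1,x_2],x_3],\dots,x_n]\bigr),\qquad x_i\in\mathfrak g_1.$$
The same iterated cobracket defines $S$ on all of $\mathcal L_n(F)$. Up to a sign depending only on $n$, the symbol of $\mathrm{Li}_n(f)$ is $s_n(f)$. Hence
$$B_n(m)=\{\omega\in P_n(m): S(\omega)\text{ lies in the image of }s_n\}.$$

**Lemma 3.2.** *The map $\omega\mapsto\overline{S(\omega)}$ is injective on $P_n(m)$.*

*Proof.* By Fact 2.5, the image of $U$ in $\overline V$ is $\mathfrak f_1^\vee$. So $\overline{S(\omega)}$ is the restriction of $S(\omega)$ to arguments in $\mathfrak f_1$. Left-normed brackets of such arguments span $\mathfrak f_n$. If $\overline{S(\omega)}=0$, then $\omega$ vanishes on $\mathfrak f_n$. It also vanishes on $\mathfrak n_n$, so $\omega=0$. ∎

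## 4. Computations for $Z=\operatorname{Spec}\mathbb Z[1/m!]$

**Lemma 4.1.** *With $s=\pi(m)$, we have $\dim\mathfrak n_k\le(s+1)^k$.*

*Proof.* Let $a_k=\dim(\mathcal U\mathfrak n)_k$. By Fact 2.3, this is the number of words of degree $k$ in the generators. Thus $a_0=1$ and
$$a_k\le s\,a_{k-1}+\sum_{0\le j\le k-3}a_j.$$
Since $s\ge1$, we have $\sum_{0\le j\le k-3}(s+1)^j\le(s+1)^{k-1}$. Induction gives $a_k\le(s+1)^k$, and $\mathfrak n_k$ embeds in $(\mathcal U\mathfrak n)_k$. ∎

**Theorem 4.2.** *Let $m,n\ge2$ and $\rho=n(\pi(m)+1)/m$. If $\rho\le1/2$, then*
$$(1-2\rho^2)\,\theta_n(m)\le\dim P_n(m)\le\theta_n(m).$$
*In particular, for fixed $n$,*
$$\dim P_n(m)=\frac{n-1}{n!}\,m^n\left(1+O_n\!\left(\frac1{\log^2m}\right)\right).$$

*Proof.* By Chen's formula ([Ch]), $\dim M_j=\theta_j(m)$ for $j\ge2$. Proposition 3.1 then gives the upper bound.

For $3\le j\le n$,
$$\frac{\theta_{j-1}(m)}{\theta_j(m)}=\frac{j-2}{j-1}\cdot\frac{j}{m+j-2}\le\frac nm.$$
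Hence $\theta_{n-k}(m)\le(n/m)^k\theta_n(m)$ for $k\le n-2$. With Lemma 4.1 we obtain
$$\dim\sum_{k=2}^{n-2}\mathfrak n_k\cdot M_{n-k}\le\theta_n(m)\sum_{k\ge2}\rho^k\le2\rho^2\,\theta_n(m).$$
Proposition 3.1 now gives the lower bound. The last assertion follows from Chebyshev's estimate $\pi(m)=O(m/\log m)$. ∎

## 5. Insufficiency of the Trivial Equations

### 5.1. Lowering the Weight

We first need a statement about symbols alone.

**Proposition 5.1.** *Let $2\le k<n$, and let $W\subset V$ be a subspace of finite dimension $w$. Let $\Xi$ be a finite-dimensional space of formal sums such that*

1. *$s_n(\Xi)\subseteq\Lambda^2W\otimes W^{\otimes(n-2)}$;*
2. *the map $\xi\mapsto\overline{s_n(\xi)}$ is injective on $\Xi$;*
3. *$\dim\Xi>w^k$.*

*Then there is a nontrivial functional equation of weight $k$ whose arguments all occur in elements of $\Xi$.*

The individual arguments are not required to lie in $W$.

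*Proof.* Only finitely many arguments occur in elements of $\Xi$. Choose a linear form $\lambda\colon\overline V\to\mathbb Q$ that is nonzero on each nonconstant one. This is possible because a vector space over $\mathbb Q$ is not a finite union of proper subspaces. We also regard $\lambda$ as a form on $V$.

For $\xi=\sum c_i[f_i]\in\Xi$, define
$$T\xi=\sum c_i\,\lambda(f_i)^{n-k}[f_i].$$
Let $\iota$ denote contraction of the last $n-k$ tensor factors against $\lambda$. Since $k\ge2$, those factors of $s_n(f)$ all equal $f$. Therefore
$$s_k(T\xi)=\iota\bigl(s_n(\xi)\bigr).$$
By (1), the right side lies in $\Lambda^2W\otimes W^{\otimes(k-2)}$, which has dimension at most $w^k$. By (3), there is a nonzero $\xi\in\Xi$ with $s_k(T\xi)=0$. Thus $T\xi$ is a functional equation of weight $k$.

Suppose that it is trivial. Let $\ell\subset\overline V$ be the line spanned by a nonconstant argument of $\xi$. Since $\lambda$ is nonzero on $\ell$, there is a unique $e_\ell\in\ell$ with $\lambda(e_\ell)=1$. Every argument $f$ with $\bar f\in\ell$ satisfies $\bar f=\lambda(f)e_\ell$, so
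$$\overline{s_n(f)}=\lambda(f)^{n-k}\,\overline{s_k(f)}\otimes e_\ell^{\otimes(n-k)}.$$
Summing over the terms of $\xi_\ell$ gives
$$\overline{s_n(\xi_\ell)}=\overline{s_k\bigl((T\xi)_\ell\bigr)}\otimes e_\ell^{\otimes(n-k)}=0.$$
Constant arguments contribute nothing to $\overline{s_n(\xi)}$. Summing over $\ell$, we find $\overline{s_n(\xi)}=0$, which contradicts (2). ∎

### 5.2. Proof of the Main Result

**Theorem 5.2.** *If every functional equation of weight $k\ge2$ is trivial, then $\dim B_n(m)\le(2m)^k$ for all $n>k$ and $m\ge2$.*

*Proof.* Let $\omega_1,\dots,\omega_b$ be a basis of $B_n(m)$. Choose formal sums $\xi_j$ with $s_n(\xi_j)=S(\omega_j)$, and let $\Xi$ be their span.

By Lemma 3.2, the tensors $\overline{s_n(\xi_j)}$ are linearly independent. So $\dim\Xi=b$, and condition (2) of Proposition 5.1 holds. Condition (1) holds with $W=U$, and $\dim U=m+\pi(m)\le2m$. Condition (3) must therefore fail, which gives $b\le(2m)^k$. ∎

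**Corollary 5.3.** *Conjecture 1.3 in weight $n$ implies that there are nontrivial functional equations in all weights $2\le k<n$. Under Conjecture 1.2 in weight $n$, their arguments may be taken in $\mathbb Q(t)$.*

*Proof.* Either conjecture gives $B_n(m)=P_n(m)$. By Theorem 4.2, the dimension of this space exceeds $(2m)^k$ for large $m$, and Theorem 5.2 applies. Under Conjecture 1.2, the sums $\xi_j$ can be chosen with arguments in $\mathbb Q(t)$, and Proposition 5.1 introduces no new arguments. ∎

The proof needs much less than the full conjecture. It is enough that $B_n(m)$ account for a positive proportion of $\dim P_n(m)$ along some sequence of values of $m$.

### 5.3. Arguments of Bounded Degree

**Proposition 5.4.** *Let $d\geq 1$ and $n>2d+1$. For large $m$, there is an element of $P_n(m)$ whose symbol is not a combination of the $s_n(f)$ with $f\in\mathbb C(t)$ of degree at most $d$.*

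*Proof.* The image of $\mathbb C(t)^\times\otimes\mathbb Q$ in $\overline V$ has the basis $\{t-a\}_{a\in\mathbb C}$. Expand $\overline{s_n(f)}$ in words in this basis. In each word, $n-1$ letters are zeros or poles of $f$, and one letter comes from $1-f$. So each word has at most $2d+1$ distinct letters.

For $\omega\in P_n(m)$, the tensor $\overline{S(\omega)}$ involves only the letters $t-1,\dots,t-m$. There are $O_n(m^{2d+1})$ words of length $n$ in these letters with at most $2d+1$ distinct letters. By Lemma 3.2, the elements of $P_n(m)$ expressible with arguments of degree at most $d$ form a space of dimension $O_n(m^{2d+1})$. Now apply Theorem 4.2. ∎

## 6. Appendix: An Explicit Element

**Theorem 6.1.** *Let $n\ge2$ and $x_\pm=(1\pm i)t$.*

1. *There is an element $\omega_n\in\mathcal L_n(\mathbb Q(t))$ that satisfies Goncharov's criterion and has symbol $s_n(x_+)+s_n(x_-)$.*
2. *Every functional equation of weight $n$ of the form $[x_+]+[x_-]-\sum c_j[f_j]$, with $f_j\in\mathbb Q(t)$, is nontrivial.*

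*Proof.* (1) Let $E=\mathbb Q(i)(t)$. For $x\in E\setminus\{0,1\}$, the element $\mathrm{Li}_n(x)$ is given by an extension of $\mathbb Q(0)$ by
$$\mathrm{Log}_x=\operatorname{Sym}^{n-1}(K_x)(1),$$
where $K_x$ is the Kummer motive of $x$ ([BD]). The motive $K_x$ depends only on the class of $x$ in $E^\times\otimes\mathbb Q$.

Since $x_\pm^4=-4t^4$, both $x_\pm$ have the same class $v$, and $v$ lies in $F^\times\otimes\mathbb Q$. So both $\mathrm{Log}_{x_\pm}$ are the base change of one motive $\mathrm{Log}_v$ over $F$.

Apply the transfer from $E$ to $F$ to the extension class for $x_+$. This gives an extension of $\mathbb Q(0)$ by $\mathrm{Log}_v$ over $F$, whose base change is the Baer sum of the extensions for $x_+$ and $x_-$. Up to sign, its framed class $\omega_n$ has the required symbol.

Elements of degree at least 2 in the Galois Lie algebra act as zero on $\mathrm{Log}_v$, and they map the whole extension into $\mathrm{Log}_v$. The bracket of two such elements therefore acts as zero on the extension. This is Goncharov's criterion for $\omega_n$.

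(2) Let $\xi$ be such an equation. Let $\ell$ be the line spanned by $\bar t$, and put $z=1/(1+i)$. All arguments lie in $\mathbb C(t)$, so we may apply to their symbols the functional
$$\Phi=\bigl(\operatorname{ord}_0\wedge(\operatorname{ord}_z-\operatorname{ord}_{-z})\bigr)\otimes\operatorname{ord}_0^{\otimes(n-2)}.$$
It factors through reduction modulo constants.

Each argument of $\xi_\ell$ has the form $f=ct^r$ with $r\ne0$, and
$$\Phi(s_n(f))=r^{n-1}\bigl(\operatorname{ord}_z(1-f)-\operatorname{ord}_{-z}(1-f)\bigr).$$
Suppose that $c\in\mathbb Q$. If $f(z)=1$ or $f(-z)=1$, then $z^r$ is rational. Hence $4\mid r$, and $f$ is an even function. In every case the two orders agree, so $\Phi(s_n(f))=0$.

On the other hand, $\Phi(s_n(x_+))=1$ and $\Phi(s_n(x_-))=0$. Therefore $\Phi(s_n(\xi_\ell))=1$, and $\xi$ is nontrivial. ∎

Applying Conjecture 1.2 to $\omega_n$ gives Theorem 1.7.
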